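\documentclass[11pt]{amsart}

\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Global Schauder estimates for complex Monge--Amp\`ere equations]
{Global Schauder estimates for complex Monge--Amp\`ere equations
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Zhang recently proved a global $C^{2,\alpha}$ estimate for the
complex Monge--Amp\`ere equation with a positive $C^\alpha$ density, when
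the domain is strongly pseudoconvex and both the boundary and the boundary
values are of class $C^3$. We give a short proof of their theorem, for all
$n\ge2$ and $0<\alpha<1$. The Hessian bound comes from the classical
maximum principle, and the equation is never differentiated. If the
maximum of the Hessian is large, a two-point argument on the level sets of
a defining function shows that the gradient is Lipschitz at boundary
points with a much smaller constant. A three-point argument shows that
this is impossible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a bounded strongly pseudoconvex domain $\Omega\subset\mathbb C^n$,
a positive function $f$ and a real-valued function $\varphi$, consider
the problem
\begin{equation}\label{eq:dirichlet}
 \begin{cases}
  \det(u_{i\bar j})=f&\text{in }\Omega,\\
  u=\varphi&\text{on }\partial\Omega,
 \end{cases}
 \qquad u\in\PSH(\Omega)\cap C^0(\bar\Omega).
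\end{equation}
When $u$ is not twice differentiable, the determinant is taken in the
sense of Bedford and Taylor.

For continuous data, Bedford--Taylor \cite{BT} showed that
\eqref{eq:dirichlet} has exactly one solution.
Caffarelli--Kohn--Nirenberg--Spruck \cite[Theorem~1.1]{CKNS} proved that
this solution lies in $C^\infty(\bar\Omega)$ when $\partial\Omega$,
$\varphi$ and $f$ are smooth and $f>0$ on $\bar\Omega$. Guan \cite{Guan}
extended their theorem to domains admitting a subsolution, and Krylov
\cite{Krylov} obtained $C^{1,1}$ bounds in the degenerate case. The
second order estimates in these papers involve two derivatives of $f$.

When $f$ is only H\"older continuous, boundary $C^{2,\alpha}$ estimates
for the real Monge--Amp\`ere equation are due to Trudinger--Wang
\cite{TW} and Savin \cite{Savin}. For the complex equation, Chen--Cheng
\cite{CC} proved a gradient estimate. Interior $C^{2,\alpha}$ estimates
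for solutions with a sufficiently H\"older continuous gradient were
obtained by Li--Li--Zhang \cite{LLZ} and sharpened in \cite{DHHLSZ}.
Li--Wang--Zheng \cite{LWZ} proved the $C^{2,\alpha}$ estimate on closed
K\"ahler manifolds. Hung--Liu--Trudinger \cite{HLT1,HLT2} developed a
three-point maximum principle, which gives an interior Hessian bound for
Lipschitz solutions with zero boundary values and Dini continuous
$\log f$. Their bound blows up at $\partial\Omega$.

The estimate up to the boundary was established by Huang--Zhang
\cite[Theorem~1.1]{HZ}. The purpose of this paper is to give a simpler
proof of it.

\begin{theorem}[Huang--Zhang]\label{thm:main}
Let $n\ge2$ and $0<\alpha<1$. Assume that $\Omega\Subset\mathbb C^n$ is a
strongly pseudoconvex domain of class $C^3$, that
$\varphi\in C^3(\bar\Omega)$, and that
\[
 f\ge\lambda>0,\qquad \|f\|_{C^\alpha(\bar\Omega)}\le\Lambda .
\]
Then every solution $u$ of \eqref{eq:dirichlet} lies in
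$C^{2,\alpha}(\bar\Omega)$ and satisfies
\begin{equation}\label{eq:main}
 \|u\|_{C^{2,\alpha}(\bar\Omega)}\le C .
\end{equation}
The constant is determined by $n,\alpha,\lambda,\Lambda$, the $C^3$
geometry of $\Omega$ (including a lower bound for the Levi form),
$\|\varphi\|_{C^3}$, and moduli of continuity for the third derivatives
of $\varphi$ and of the boundary charts.
\end{theorem}

The same proof gives their existence theorem \cite[Theorem~1.2]{HZ}.

\begin{theorem}[Huang--Zhang]\label{thm:existence}
For data as in Theorem~\ref{thm:main}, problem \eqref{eq:dirichlet} has
exactly one solution. It is of class $C^{2,\alpha}(\bar\Omega)$, and
$(u_{i\bar j})>0$ on $\bar\Omega$.
\end{theorem}

The difficulty is to bound $M=\max_{\bar\Omega}|D^2u|$ for smooth
solutions. The proof in \cite{HZ} starts from the gradient estimate of
\cite{CC} and improves it to H\"older bounds for $Du$ by weighted integral
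estimates along a parabolic flow. It then bounds the boundary Hessian
using heat kernels, Green functions and Young integrals, and reaches the
interior by Moser iteration and \cite{LLZ}. We use none of these tools.
Our bound for $M$ uses only calculus and matrix inequalities.

The first simplification is to ask for less at the boundary. We show only
that, for each $\eps>0$,
\begin{equation}\label{eq:intro-boundary}
 |Du(z)-Du(p)|\le C\sqrt\eps\,M|z-p|
 \qquad(p\in\partial\Omega,\ z\in\bar\Omega)
\end{equation}
once $M$ is large in terms of $\eps$. The bound $|D^2u|\le M$ may then be
used freely, and no gradient estimate independent of $M$ is needed.
Estimating boundary quantities by a small multiple of $M$ is a device
from the theory of degenerate equations \cite{Krylov,ITW}.

On the boundary, the equation expresses the double normal derivative
quadratically in the mixed complex derivatives. We therefore bound the
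mixed derivatives by $\sqrt{\eps M}$ in complex tangential directions, and
by $\eps M$ in the remaining tangential direction. This is the main new
step. Both bounds follow from one maximum principle argument for pairs of
points on a common level set of a defining function. Two explicit barriers
then give \eqref{eq:intro-boundary}. The doubling of variables with a
concave modulus is the method of Ishii--Lions \cite{IL}. The complex
linear map that couples the two points plays the role of the ball
automorphisms in \cite{BT}, and direction-dependent weights of a similar
kind occur in \cite{Krylov}.

To pass from \eqref{eq:intro-boundary} to a bound for $M$, we use the
three-point method of \cite{HLT1,HLT2}. No localization is needed here,
so the penalty function is explicit and the argument is short. We give it
in full. The auxiliary Propositions~\ref{prop:finish} and
\ref{prop:tangential} correspond to
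\cite[Propositions~2.4 and~2.6]{HZ}, and are also proved below. The only
results quoted without proof are smooth solvability \cite{CKNS},
uniqueness \cite{BT}, and the Schauder theory of linear and of concave
uniformly elliptic equations.

Section~\ref{sec:prelim} collects the notation and the auxiliary results.
We prove \eqref{eq:intro-boundary} in Section~\ref{sec:boundary} and bound
$M$ in Section~\ref{sec:hessian}. The two theorems are deduced by
approximation in Section~\ref{sec:proofs}.

\section{Barriers and preliminary estimates}\label{sec:prelim}

In this section, we record the first estimates, reduce \eqref{eq:main} to
a Hessian bound, and bound the complex tangential Hessian from below.

We identify $\mathbb C^n$ with $\mathbb R^{2n}$, with real inner product
$\ip{\cdot}{\cdot}$, and write $J$ for multiplication by $i$. For a real
function $v$, we denote the real gradient by $Dv$ and the operator norm
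of the real Hessian by $|D^2v|$, and we put $v_{\xi\xi}=D^2v(\xi,\xi)$.
Set
\begin{align*}
 \partial v(z;\xi)&=\sum v_j(z)\xi_j
   =\tfrac12\ip{Dv(z)}{\xi}+\tfrac i2\ip{JDv(z)}{\xi},\\
 H_v(z;\xi)&=\sum v_{j\bar k}(z)\xi_j\bar\xi_k
   =\tfrac14\bigl(v_{\xi\xi}(z)+v_{J\xi\,J\xi}(z)\bigr).
\end{align*}
Hermitian forms such as $H_v(z)$ are identified with their matrices.

\subsection{Defining functions and first estimates}

Choose $\delta_0>0$ and functions $\rho,\Phi\in C^3(\mathbb C^n)$,
constant outside a compact set, such that $\Phi=\varphi$ on
$\partial\Omega$ and
\begin{equation}\label{eq:rho}
 \Omega=\{\rho<0\},\qquad H_\rho\ge I\ \text{ on }\bar\Omega,\qquad
 |D\rho|\ge\delta_0\ \text{ on }\{|\rho|\le\delta_0\}.
\end{equation}
The construction of $\rho$ is standard. If $\rho_0$ is a $C^3$ defining
function, then $e^{L\rho_0}-1$ is strictly plurisubharmonic near
$\partial\Omega$ for large $L$. Inside $\Omega\Subset B_R$, take its
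regularized maximum with a small positive multiple of $|z|^2-R^2$, and
then multiply by a large constant.

We call a constant \emph{controlled} if it depends only on
$n,\alpha,\lambda,\Lambda,\delta_0$, on bounds for $\diam\Omega$,
$\|\rho\|_{C^3}$ and $\|\Phi\|_{C^3}$, and on moduli of continuity for
$D^3\rho$ and $D^3\Phi$. The letters $c,C$ denote positive controlled
constants, and the constants implicit in $O(\cdot)$ are controlled.

By \eqref{eq:rho}, $|\rho|$ is comparable in $\Omega$ to the distance from
$\partial\Omega$. There is a controlled $r_0>0$ such that two points of
$\bar\Omega$ at distance $r\le r_0$ are joined in $\bar\Omega$ by a curve
of length at most $Cr$, and the same holds for $\partial\Omega$. Also,
each $z\in\bar\Omega$ is the vertex of a cone in $\bar\Omega$ of
controlled height and aperture. Taylor's formula along the rays of this
cone gives, for $v\in C^2(\bar\Omega)$ and $0<r\le1+\diam\Omega$,
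\begin{equation}\label{eq:interpolation}
 |Dv(z)|\le\frac Cr\osc_{\bar\Omega\cap B_r(z)}v
       +Cr\max_{\bar\Omega}|D^2v| .
\end{equation}

\emph{Until the end of Section~\ref{sec:hessian}, we assume that
$\rho,\Phi,f$ are smooth and that $u\in C^\infty(\bar\Omega)$ solves
\eqref{eq:dirichlet}.} We write
\[
 M=\max_{\bar\Omega}|D^2u|,\qquad w=u-\Phi,\qquad g=w/\rho .
\]
The quotient $g$ extends smoothly to $\bar\Omega$, and $Dw=gD\rho$ on
$\partial\Omega$.

At an interior maximum of $u-v$ we have $H_v\ge H_u$, and at an interior
minimum we have $H_v\le H_u$. This gives two comparison rules for an open
set $G\subset\Omega$ and $v\in C^2(\bar G)$.
\begin{itemize}
\item[(C1)] If $u\le v$ on $\partial G$, and $\det H_v<f$ wherever
$H_v>0$, then $u\le v$ in $G$.
\item[(C2)] If $u\ge v$ on $\partial G$, and $H_v>0$ and $\det H_v>f$ in
$G$, then $u\ge v$ in $G$.
\end{itemize}

The first lemma uses the translation argument of \cite{BT}.

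\begin{lemma}\label{lem:first}
We have $|g|\le C$ on $\bar\Omega$. If $M\ge1$, then also
\[
 |Dw|\le C(1+M|\rho|),\qquad |Dw|\le CM^{1/2-\alpha/4}.
\]
\end{lemma}

\begin{proof}
For a large controlled $L$, (C1) and (C2) give
$\Phi+L\rho\le u\le\Phi-L\rho$. Hence $|g|\le L$, and $|Dw|\le C$ on
$\partial\Omega$. Integrating $D^2w$ from a nearest boundary point gives
the first gradient bound.

For $h\ne0$, let $v=u(\cdot+h)+L|h|^\alpha\rho-L|h|$ on
$G=\Omega\cap(\Omega-h)$, with a larger controlled $L$. By Minkowski's
determinant inequality,
\[
 (\det H_v)^{1/n}\ge f(\cdot+h)^{1/n}+L|h|^\alpha>f^{1/n}.
\]
If $z\in\partial G$, then $z$ or $z+h$ lies on $\partial\Omega$, so
$|w|\le C|\rho|$ gives $v(z)\le u(z)$. By (C2), $v\le u$ in $G$. Thus
$[u]_{C^\alpha(\bar\Omega)}\le C$. Now \eqref{eq:interpolation} with
$r=M^{-1/(2-\alpha)}$ gives
$|Du|\le CM^{(1-\alpha)/(2-\alpha)}\le CM^{1/2-\alpha/4}$.
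\end{proof}

In the two-point and three-point arguments, the H\"older continuity of
$f$ enters through the following remark.

\begin{lemma}\label{lem:matrix}
If $0<P\le Q$ are Hermitian matrices and $\det Q\le(1+\theta)\det P$,
then $Q-P\le\theta P$.
\end{lemma}

\begin{proof}
The eigenvalues of $P^{-1/2}QP^{-1/2}$ are at least $1$, and their product
is at most $1+\theta$. So each of them is at most $1+\theta$.
\end{proof}

\subsection{Reduction to a Hessian bound}

We recall the global Evans--Krylov estimate for H\"older right-hand sides;
see \cite{Safonov} or \cite[Theorem~1.4(b)]{SS}. Let $F$ be a concave
uniformly elliptic function on real symmetric matrices. Suppose that
$F(D^2v)=h\in C^\alpha(\bar\Omega)$ in a bounded $C^{2,\alpha}$ domain,
with boundary values of class $C^{2,\alpha}$. Then, for some
$\gamma\in(0,\alpha]$ depending only on $\alpha$, the dimension and the
ellipticity constants,
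\begin{equation}\label{eq:EK}
 \|v\|_{C^{2,\gamma}(\bar\Omega)}\le C'\bigl(\|v\|_{C^0(\bar\Omega)}
  +\|h-F(0)\|_{C^\alpha(\bar\Omega)}
  +\|v\|_{C^{2,\alpha}(\partial\Omega)}\bigr).
\end{equation}
Here $C'$ depends on the same quantities and on the $C^{2,\alpha}$
geometry of the domain. The next deduction is standard. As in \cite{HZ},
it combines Y.~Wang's extension of the operator \cite{Wang} with freezing
of coefficients.

\begin{proposition}\label{prop:finish}
If $M\le C$, then $\|u\|_{C^{2,\alpha}(\bar\Omega)}$ is bounded by a
controlled constant.
\end{proposition}

\begin{proof}
Since $\det H_u\ge\lambda$, the values of $H_u$ lie in a set
$\mathcal K=\{cI\le B\le CI\}$ of Hermitian matrices. For a real symmetric
form $X$, let $X^{\mathbb C}$ be the Hermitian form
$\frac14(X(\xi,\xi)+X(J\xi,J\xi))$, and put
\[
 F(X)=\min_{B\in\mathcal K}
   \bigl\{\log\det B+\tr(B^{-1}X^{\mathbb C})-n\bigr\}.
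\]
This operator is concave and uniformly elliptic, and $F(D^2u)=\log f$ by
the concavity of $\log\det$. Hence $\|u\|_{C^{2,\gamma}(\bar\Omega)}\le C$
by \eqref{eq:EK}.

Fix $z_0\in\bar\Omega$, and set $B=H_u(z_0)$ and
$\mathcal Lv=\tr(B^{-1}H_v)$. Then $\mathcal Lu=\log f+R(H_u)$, where
$R(Y)=\tr(B^{-1}Y)-\log\det Y$ has zero derivative at $B$. On
$\bar\Omega\cap B_{3r}(z_0)$ we have $|H_u-B|\le Cr^\gamma$. So the
$C^\alpha$ seminorm of $R(H_u)$ on this set is at most $Cr^\gamma S$,
where $S=[D^2u]_{C^\alpha(\bar\Omega)}<\infty$. Let $0\le\zeta\le1$ be a
cutoff supported in $B_{2r}(z_0)$ and equal to $1$ on $B_r(z_0)$. The
linear Schauder estimate \cite[Theorem~6.6]{GT} gives
\[
 \|\zeta u\|_{C^{2,\alpha}}
 \le C\bigl(\|\zeta u\|_{C^0}+\|\zeta\Phi\|_{C^{2,\alpha}}
      +\|\mathcal L(\zeta u)\|_{C^\alpha}\bigr)
 \le Cr^\gamma S+C_r,
\]
with norms taken on $\bar\Omega$. Since $z_0$ is arbitrary, and pairs of
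points at distance at least $r$ contribute at most $C_r$ to $S$, we get
$S\le Cr^\gamma S+C_r$. Choose $r$ with $Cr^\gamma\le\frac12$.
\end{proof}

\subsection{A lower bound in complex tangential directions}

For smoother data the next bound goes back to \cite{CKNS,Guan}. Our
barrier is a variant of the one in \cite[Proposition~2.6]{HZ}. Replacing
$\rho^2$ by $(\kappa|z|^2-\rho)^2$ lets us use a Taylor polynomial in
place of a mollified coefficient. This is the only argument that uses the
moduli of continuity of $D^3\rho$ and $D^3\Phi$.

\begin{proposition}\label{prop:tangential}
There is a controlled $c_0>0$ such that
\[
 H_\Phi(p;\tau)+g(p)H_\rho(p;\tau)\ge c_0
\]
for all $p\in\partial\Omega$ and all unit vectors $\tau$ with
$\partial\rho(p;\tau)=0$.
\end{proposition}

\begin{proof}
Take $p=0$. Let $0<\kappa\le\frac12$ and $L\ge1$ be parameters, on which
$C$ will not depend. The function $b=\kappa|z|^2-\rho$ satisfies
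$b\ge\kappa|z|^2$ and $H_b\le-\frac12I$ on $\bar\Omega$. Therefore
\begin{equation}\label{eq:bsquare}
 H_{b^2}(z;\xi)=2bH_b(z;\xi)\le-\kappa|z|^2|\xi|^2
 \qquad\text{if }z\in\bar\Omega,\ \partial b(z;\xi)=0 .
\end{equation}
On a ball of controlled radius about $0$, let $\tau_0(z)$ and $\tau_1(z)$
be the normalized orthogonal projections of $\tau$ onto
$\ker\partial\rho(z)$ and $\ker\partial b(z)$. Then
$|\tau_1-\tau_0|\le C\kappa|z|$. The function
\[
 a_*(z)=-H_\Phi(z;\tau_0(z))/H_\rho(z;\tau_0(z))
\]
has controlled $C^1$ norm, and $Da_*$ has a controlled modulus of
continuity. Let $a$ be its Taylor polynomial of degree one at $0$, and
choose $r=r(\kappa)$ so that $|a-a_*|\le\kappa|z|$ in $B_r$. Since $a$ is
affine and $\partial\rho(z;\tau_0)=0$,
\begin{equation}\label{eq:taylor}
 H_{\Phi+a\rho}(z;\tau_0)=(a-a_*)H_\rho(z;\tau_0)\le C\kappa|z|
 \qquad\text{in }B_r .
\end{equation}

On $G=\Omega\cap B_r$, consider
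\[
 v=\Phi+(a+\kappa/L)\rho+Lb^2 .
\]
By \eqref{eq:bsquare} and \eqref{eq:taylor},
\[
 H_v(z;\tau_1)\le C\kappa|z|+C\kappa/L-L\kappa|z|^2\le C\kappa/L .
\]
Moreover, $H_v\le CI$ on $\ker\partial b$, and $H_v\le CLI$ on
$\mathbb C^n$. Take a unitary basis that begins with $\tau_1$ and whose
first $n-1$ vectors span $\ker\partial b$. Hadamard's inequality gives
$\det H_v\le C\kappa$ wherever $H_v>0$.

Fix $\kappa$ with $C\kappa<\lambda$; this fixes $r$. On $\partial\Omega$
we have $v\ge u$. On $\bar\Omega\cap\partial B_r$ we have
$b\ge\kappa r^2$, so $v\ge u$ there for a large controlled $L$. By (C1),
$w\le(a+\kappa/L)\rho+Lb^2$ in $G$. Dividing by $\rho<0$ and letting
$z\to0$ along the normal, we obtain $g(0)\ge a_*(0)+\kappa/L$. This is the
assertion with $c_0=\kappa/L$.
\end{proof}

\section{Boundary estimates}\label{sec:boundary}

In this section, we prove \eqref{eq:intro-boundary}. We estimate $g$ first
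along the level sets of $\rho$ and then across them.

Fix $0<\eps<1$ and put
\[
 N=\eps M .
\]
Controlled constants do not depend on $\eps$. We write $M_\eps\ge1/\eps$
for a threshold that depends only on $\eps$ and on controlled quantities.
It will be enlarged finitely many times. Here and in
Section~\ref{sec:hessian}, let
\[
 \beta=\alpha/4,\qquad \omega(t)=t-t^{1+\beta}.
\]
We use $\omega$ only for $t$ so small that $t/2\le\omega(t)\le t$ and
$\frac12\le\omega'(t)\le1$. Note that $\omega''(t)\le-\beta t^{\beta-1}$.

\subsection{Tangential derivative estimates}

\begin{proposition}\label{prop:two-point}
There is a controlled $\delta>0$ such that, if $M\ge M_\eps$, then
\begin{equation}\label{eq:tangent-g}
 |\ip{Dg(z)}{\tau}|\le\sqrt N\,|\tau|+CN|\partial\rho(z;\tau)|
\end{equation}
whenever $-\delta\le\rho(z)\le0$ and $\ip{D\rho(z)}{\tau}=0$.
\end{proposition}

\begin{proof}
We treat two choices of parameters at once:
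\[
 (K,\kappa)=(N,0)\qquad\text{or}\qquad(K,\kappa)=(\sqrt N,\delta).
\]
In both cases $K^2\ge\eps M$. For points $x\ne y$, put
\[
 s=|x-y|,\qquad e=\frac{x-y}s,\qquad \sigma=\ip{JD\rho(y)}{e},\qquad
 b=-\rho(y)+\kappa\sigma^2,
\]
and let $\Psi(x,y)=K\omega(s)\omega(b)$, with $\Psi=0$ for $x=y$. We claim
that
\begin{equation}\label{eq:claim}
 w(x)-w(y)\le\Psi(x,y)\qquad\text{if }
 -\delta\le\rho(x)=\rho(y)\le0,\quad|x-y|\le\delta .
\end{equation}

Assume this for the moment. Letting $x\to y$ within a level set, we get
\[
 |\ip{Dw}{\tau}|\le K\bigl(|\rho|+\kappa\ip{JD\rho}{\tau}^2\bigr)
\]
for unit vectors $\tau\perp D\rho$. The first choice of parameters gives
$|\ip{Dg}{\tau}|\le N$. The second gives $|\ip{Dg}{\tau}|\le\sqrt N$ when
also $\tau\perp JD\rho$. Splitting off the component of $\tau$ along
$JD\rho$ proves \eqref{eq:tangent-g} where $\rho<0$, and by continuity on
$\partial\Omega$.

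It remains to prove \eqref{eq:claim}. In Steps 1 and 2, $\delta$ is small
and the constants do not depend on it. Its value is fixed in Step 2,
independently of $\eps$. By Lemma~\ref{lem:first}, we may take $M_\eps$ so
large that
\begin{equation}\label{eq:Klarge}
 1+\max_{\bar\Omega}|Dw|\le\delta^2K .
\end{equation}

\step{Step 1. The maximum point.}
Suppose that $w(x)-w(y)-\Psi(x,y)$ has a positive maximum over the compact
set in \eqref{eq:claim}. On this set $b\le C\delta$ and $\Psi\ge Ksb/4$.
By \eqref{eq:Klarge} and Lemma~\ref{lem:first},
\[
 w(x)-w(y)\le
 \begin{cases}
  0&\text{if }\rho(y)=0,\\
  C\delta^2Ks\le C\delta Ksb&\text{if }\rho(y)=-\delta,\\
  C|\rho(y)|\le C\delta Ksb&\text{if }s=\delta .
 \end{cases}
\]
So the maximum is attained at a pair $(x,y)$ with $0<s<\delta$ and
$-\delta<\rho(y)<0$. We fix this pair. Since $\rho(x)=\rho(y)$,
\begin{equation}\label{eq:chord}
 \ip{D\rho(y)}{e}=O(s).
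\end{equation}

Given vectors $(\xi,\eta)$, dots denote derivatives at $t=0$ along
$(x+t\xi,y+t\eta)$. With $k=\xi-\eta$ and $k^\perp=k-\ip ke e$, we have
\begin{equation}\label{eq:dots}
 \dot s=\ip ke,\qquad \ddot s=\frac{|k^\perp|^2}s,\qquad
 \dot e=\frac{k^\perp}s,\qquad|\ddot e|\le\frac{3|k||k^\perp|}{s^2}.
\end{equation}
The properties of $\omega$ give
\begin{equation}\label{eq:Psi}
 \ddot\Psi/K\le-cbs^{\beta-1}\dot s^2-csb^{\beta-1}\dot b^2
   +2|\dot s\dot b|+b\ddot s+\omega(s)\omega'(b)\ddot b .
\end{equation}

Let $\mu$ be the Lagrange multiplier of the constraint $\rho(x)=\rho(y)$,
and put $\chi=\Phi+\mu\rho$. Then $(x,y)$ is a critical point of
$(u-\chi)(x)-(u-\chi)(y)-\Psi(x,y)$. The second order condition for a
constrained maximum reads
\begin{equation}\label{eq:second}
 u_{\xi\xi}(x)-u_{\eta\eta}(y)
 \le\ddot\Psi+\chi_{\xi\xi}(x)-\chi_{\eta\eta}(y)
 \qquad\text{if }\ip{D\rho(x)}{\xi}=\ip{D\rho(y)}{\eta}.
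\end{equation}
To estimate $\mu$, use the first order condition in the direction
$(D\rho(y),0)$. Along it, $s\sigma=\ip{JD\rho(y)}{x-y}$ is constant, and
$\dot s=O(s)$ by \eqref{eq:chord}. Hence $\dot\sigma=O(|\sigma|)$,
$\dot b=O(b)$ and $\dot\Psi=O(Ksb)$. Since
$\ip{D\rho(x)}{D\rho(y)}\ge c$, we obtain
\begin{equation}\label{eq:chi}
 \|\chi\|_{C^3}\le C(1+|\mu|)\le C(1+|Dw(x)|+Ksb)\le C\delta^2K .
\end{equation}

\step{Step 2. Moving the points together.}
Define a complex linear map $A$ by
\[
 A\eta=\eta+\bigl(\partial\rho(y;\eta)-\partial\rho(x;\eta)\bigr)
       \frac{2D\rho(x)}{|D\rho(x)|^2}.
\]
Then $A=I+O(s)$ and $\partial\rho(x;A\eta)=\partial\rho(y;\eta)$. In
particular, \eqref{eq:second} applies to any unit vector $\eta$ and
$\xi=A\eta$. For this pair $k=O(s)$. By \eqref{eq:dots},
$\dot s,\ddot s=O(s)$ and $\dot\sigma,\ddot\sigma=O(1)$, so that
\[
 \dot b=-\ip{D\rho(y)}{\eta}+O(\delta),\qquad
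 \ddot b=-\rho_{\eta\eta}(y)+O(\delta).
\]
By \eqref{eq:chi}, $\chi_{\xi\xi}(x)-\chi_{\eta\eta}(y)=O(\delta^2Ks)$. In
\eqref{eq:Psi} we use
$2|\dot s\dot b|\le\frac c2sb^{\beta-1}\dot b^2+Csb^{1-\beta}$. This gives
\begin{equation}\label{eq:parallel}
 u_{\xi\xi}(x)-u_{\eta\eta}(y)\le
 -K\omega(s)\omega'(b)\rho_{\eta\eta}(y)-cKsb^{\beta-1}\dot b^2
 +C\delta^{1-\beta}Ks .
\end{equation}

Consider the Hermitian forms $P(\eta)=H_u(x;A\eta)$ and
$Q(\eta)=H_u(y;\eta)$. Add \eqref{eq:parallel} for $\eta$ and for $J\eta$,
using $AJ=JA$ and $H_\rho\ge I$. For small $\delta$, the result is
\begin{equation}\label{eq:gap-below}
 Q(\eta)-P(\eta)\ge cKs\bigl(1+b^{\beta-1}\dot b^2\bigr)
 \qquad(|\eta|=1).
\end{equation}
We now fix $\delta$, small enough also that $|\dot b|\ge\delta_0/2$ when
$\eta$ is the unit normal $D\rho(y)/|D\rho(y)|$.

By the equation,
\[
 \frac{\det Q}{\det P}=\frac{f(y)}{f(x)|\det A|^2}\le1+Cs^\alpha .
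\]
Since $P\le Q$, Lemma~\ref{lem:matrix} yields
\begin{equation}\label{eq:gap-above}
 Q-P\le Cs^\alpha P .
\end{equation}
The least eigenvalue of $P$ is at most $(\det P)^{1/n}\le C$, and the
largest is at most $CM$. Compare \eqref{eq:gap-below} with
\eqref{eq:gap-above}, first on an eigenvector for the least eigenvalue and
then on the unit normal. We find
\begin{equation}\label{eq:scales}
 Ks^{1-\alpha}\le C,\qquad Ks^{1-\alpha}\le CMb^{1-\beta}.
\end{equation}

\step{Step 3. Comparison of scales.}
The first inequality in \eqref{eq:scales} and $K^2\ge\eps M$ show that $s$
is as small as we wish when $M_\eps$ is large. They also give
$K/M\ge\eps/K\ge c\eps s^{1-\alpha}$. The second inequality then gives
$b^{1-\beta}\ge c\eps s^{2-2\alpha}$. As $\beta<\alpha$, we may assume
that
\begin{equation}\label{eq:bs}
 b\ge s^2 .
\end{equation}
In the remaining two variations, the main term and the errors are measured
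by
\[
 \Gamma=Kbs^{\beta-1},\qquad E=1+Mb+M\sigma^2 .
\]
By \eqref{eq:bs}, \eqref{eq:scales}, the lower bound for $K/M$, and
$\alpha=4\beta$,
\[
 \Gamma\ge Kb^{1-\beta}s^{3\beta-1}\ge c\,\frac{K^2}M\,s^{-\beta},
 \qquad
 \Gamma\ge c\eps Mb\,s^{\beta-\alpha}\ge c\eps Mb\,s^{-\beta}.
\]
For the first choice of parameters, $E\le CM=C\eps^{-2}K^2/M$. For the
second, $\sigma^2\le b/\delta$, so $E\le\eps^{-1}K^2/M+CMb$. In either
case,
\begin{equation}\label{eq:error}
 E\le C\eps^{-2}s^\beta\,\Gamma .
\end{equation}
From \eqref{eq:scales}, \eqref{eq:chi} and Lemma~\ref{lem:first}, we also
have
\begin{equation}\label{eq:small-terms}
 Ks\le C,\qquad \|\chi\|_{C^3}\le CE,\qquad
 K\kappa|\sigma|\le\sqrt M\,|\sigma|\le E .
\end{equation}

From now on, $\eta$ is the normalized orthogonal projection of $e$ onto
$D\rho(y)^\perp$, and $\xi=A\eta$. By \eqref{eq:chord}, both vectors equal
$e+O(s)$. We will show that this $\eta$ violates \eqref{eq:gap-above}.

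\step{Step 4. Moving one point.}
Let $\tau$ be a unit vector with $\partial\rho(x;\tau)=0$, and apply
\eqref{eq:second} to $(\tau,0)$. Here $|\dot s|\le1$ and $\ddot s\le1/s$.
The product $s\sigma$ is affine in $t$, with slope
$\ip{JD\rho(y)}{\tau}=O(s)$. Differentiating it twice gives
\[
 s|\dot\sigma|+s^2|\ddot\sigma|\le C(s+|\sigma|).
\]
By \eqref{eq:bs}, it follows that
$s|\dot b|+s^2|\ddot b|\le C\kappa(s+|\sigma|)^2\le Cb$. Thus
\eqref{eq:Psi} gives $\ddot\Psi\le CKb/s=Cs^{-\beta}\Gamma$. The same
holds for $J\tau$, and so
\[
 H_u(x;\tau)\le C(s^{-\beta}\Gamma+E).
\]
Since $|\partial\rho(x;\xi)|=|\partial\rho(y;\eta)|\le C(s+|\sigma|)$, we
can write $\xi=\xi'+\xi''$ with $\partial\rho(x;\xi')=0$ and
$|\xi''|\le C(s+|\sigma|)$. By \eqref{eq:bs}, $M|\xi''|^2\le CE$. As
$H_u$ is positive,
\begin{equation}\label{eq:P}
 P(\eta)\le2H_u(x;\xi')+2H_u(x;\xi'')\le C(s^{-\beta}\Gamma+E).
\end{equation}

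\step{Step 5. Moving the points apart.}
Since $\xi\perp D\rho(x)$ and $\eta\perp D\rho(y)$, we may apply
\eqref{eq:second} to $(\xi,-\eta)$. Now $k=2e+O(s)$ and $k^\perp=O(s)$. By
\eqref{eq:dots},
\[
 \dot s=2+O(s),\qquad \ddot s=O(s),\qquad
 \dot\sigma=O(1),\qquad\ddot\sigma=O(1/s).
\]
Hence $|\dot b|\le C\kappa|\sigma|$ and
$|\ddot b|\le C(1+\kappa|\sigma|/s)$. By \eqref{eq:Psi} and
\eqref{eq:small-terms},
\[
 u_{\xi\xi}(x)-u_{\eta\eta}(y)
 \le-c\Gamma+CK(\kappa|\sigma|+s)+CE\le-c\Gamma+CE .
\]
Inequality \eqref{eq:parallel} for $J\eta$ gives
$u_{J\xi\,J\xi}(x)-u_{J\eta\,J\eta}(y)\le CKs\le C$. We add the two
inequalities and use \eqref{eq:gap-above} and \eqref{eq:P}:
\[
 c\Gamma-CE\le Q(\eta)-P(\eta)\le Cs^\alpha(s^{-\beta}\Gamma+E).
\]
With \eqref{eq:error}, this gives $1\le C\eps^{-2}s^\beta$, which is false
when $M_\eps$ is large. This proves \eqref{eq:claim}.
\end{proof}

\subsection{The gradient at boundary points}

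The variation of $g$ in the normal direction is controlled by comparison
in a thin strip. Proposition~\ref{prop:two-point} supplies the boundary
condition on the inner side of the strip.

\begin{proposition}\label{prop:boundary}
If $M\ge M_\eps$, then for all $p\in\partial\Omega$ and $z\in\bar\Omega$,
\[
 |Du(z)-Du(p)|\le C\sqrt\eps\,M|z-p| .
\]
\end{proposition}

\begin{proof}
By enlarging $M_\eps$, we may assume that $N$ exceeds any given controlled
constant. Let $z_0\in\Omega$, let $q$ be a nearest boundary point, and put
$t=-\rho(z_0)$. We first show that
\begin{equation}\label{eq:normal}
 |g(z_0)-g(q)|\le CNt .
\end{equation}
Since $g$ is bounded, we may assume $Nt\le c_1$, where $c_1\le1$ is a
small controlled constant. In particular, $t$ is small.

Choose unitary coordinates $z=(z',x_n+iy_n)$ centered at $q$, with the
positive $x_n$-axis along the inner normal. Then $z_0$ lies on this axis
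and $|z_0|\le Ct$. With $c_0$ from Proposition~\ref{prop:tangential}, fix
a controlled $L$ such that $c_0L/4\ge2\max|g|+1$. Set
\[
 G=\{-t<\rho<0,\ |z|^2<Lt\},\qquad
 \psi=\frac{c_0}4|z|^2+N(y_n^2-3x_n^2).
\]
Then $H_\psi(z;\xi)=\frac{c_0}4|\xi|^2-N|\xi_n|^2$, and
$|x_n|\le C(|\rho|+|z|^2)\le Ct$ on $\bar G$. We claim that, for a
controlled $C_1$,
\begin{equation}\label{eq:strip}
 |w-g(z_0)\rho|\le\psi+C_1Nt|\rho|\qquad\text{on }\partial G .
\end{equation}

Where $\rho=0$, the left side vanishes. There
$Nx_n^2\le CN|z|^4\le Cc_1|z|^2$, so $\psi\ge0$ for small $c_1$. Where
$|z|^2=Lt$, we have $\psi\ge(c_0L/4-Cc_1)t\ge2t\max|g|$, which suffices.

Now let $z\in\bar G$ and $\rho(z)=-t$. Near $0$, the level set
$\{\rho=-t\}$ is a graph of bounded slope over $\{x_n=0\}$. Lift to it the
segment from $0$ to $(z',iy_n)$, parametrized by $[0,1]$. This gives a
curve $\zeta$ from $z_0$ to $z$ with $|\zeta'|\le C|z|$ and
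$|\zeta|\le C\sqrt t$. Since $JD\rho(0)$ is parallel to the $y_n$-axis,
\[
 2|\partial\rho(\zeta;\zeta')|=|\ip{JD\rho(\zeta)}{\zeta'}|
 \le C(|y_n|+t).
\]
Integrating \eqref{eq:tangent-g} along $\zeta$ and using Young's
inequality, we get
\begin{align*}
 t|g(z)-g(z_0)|&\le Ct\bigl(\sqrt N|z|+N|y_n|+Nt\bigr)\\
 &\le\frac{c_0}4|z|^2+Ny_n^2+CNt^2\le\psi+C_1Nt^2 .
\end{align*}
This proves \eqref{eq:strip}.

Put $a_\pm=g(z_0)\pm C_1Nt$, so that $|a_\pm|\le C$. Then
\eqref{eq:strip} says that
\[
 \Phi+a_+\rho-\psi\le u\le\Phi+a_-\rho+\psi\qquad\text{on }\partial G .
\]
The $(n,\bar n)$ entry of the complex Hessian of the right side is at most
$C-N<0$. By (C1), the right inequality holds in $G$. Dividing by $\rho$
and letting $z\to0$ along the normal gives $g(0)\ge a_-$.

Suppose that $g(0)>a_+$. Choose $a$ with $a_+<a<g(0)$ and $g(0)-a\le t$,
and let $v=\Phi+a\rho-\psi$. Then $v\le u$ on $\partial G$. In $G$ we have
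$H_{\Phi+a\rho}=H_\Phi(0)+g(0)H_\rho(0)+O(\sqrt t)$. By
Proposition~\ref{prop:tangential}, $H_v\ge\frac{c_0}2I$ on $\{\xi_n=0\}$.
The mixed entries of $H_v$ are bounded, so
\[
 H_v(z;\xi)\ge\frac{c_0}4\sum_{j<n}|\xi_j|^2+(N-C)|\xi_n|^2 .
\]
For large $N$, this gives $H_v>0$ and $\det H_v>\Lambda$. By (C2),
$v\le u$ in $G$, whence $g(0)\le a$. This contradiction shows that
$g(0)\le a_+$ and proves \eqref{eq:normal}.

Next let $p\in\partial\Omega$ and $z\in\bar\Omega$ be arbitrary, and let
$q$ be a boundary point nearest to $z$. Then $|q-p|\le2|z-p|$. We have
$|g(q)-g(p)|\le CN|q-p|$, by \eqref{eq:tangent-g} if $|q-p|\le r_0$ and by
$|g|\le C$ otherwise. Together with \eqref{eq:normal}, this gives
$|g(z)-g(p)|\le CN|z-p|$. Therefore $\tilde w=w-g(p)\rho$ satisfies
\[
 |\tilde w(z)|\le C\eps M|z-p|^2,\qquad D\tilde w(p)=0,\qquad
 |D^2\tilde w|\le CM .
\]
By \eqref{eq:interpolation} with $r=\sqrt\eps\,|z-p|$, we obtain
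$|D\tilde w(z)|\le C\sqrt\eps\,M|z-p|$. The proposition follows, because
$u-\tilde w=\Phi+g(p)\rho$ has controlled $C^2$ norm and
$\sqrt\eps\,M\ge1$.
\end{proof}

\section{The global Hessian bound}\label{sec:hessian}

In this section, we combine Proposition~\ref{prop:boundary} with a
three-point function of the type introduced in \cite{HLT1,HLT2}.

\begin{proposition}\label{prop:hessian}
We have $M\le C$.
\end{proposition}

\begin{proof}
We may assume $M\ge1$. Let $r_1\le r_0$ be a small controlled constant.
Consider all triples $x,y,z\in\bar\Omega$ such that $|x-y|\le r_1$ and $z$
lies on the segment $[x,y]$. The segment itself may leave $\bar\Omega$.
With $a=|x-z|$, $b=|z-y|$ and $r=a+b$, define
\[
 Z=\frac br\,u(x)+\frac ar\,u(y)-u(z)-\frac M4\,ab\,\frac{\omega(r)}r,
\]
and let $Z=0$ when $r=0$. This function is continuous on a compact set,
and it vanishes when $ab=0$.

Since $u_{ee}+u_{Je\,Je}>0$, the number $M$ is the maximum of $u_{ee}$
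over $\bar\Omega$ and over unit vectors $e$. Choose an interior point $z$
and a unit vector $e$ with $u_{ee}(z)>M/2$. For $x,y=z\pm ae$ and $a\to0$,
\[
 Z=\bigl(\tfrac12u_{ee}(z)-\tfrac14M+o(1)\bigr)a^2>0 .
\]
So $Z$ has a positive maximum $Z_0$, attained at a triple with $a,b>0$.
Fix this triple and let $e=(x-y)/r$.

Suppose first that $x,y,z\in\Omega$ and $r<r_1$. Move $z$ along $e$, with
$x$ and $y$ fixed. Then $r$ is constant and $a,b$ are affine, so the
second derivative test gives
\[
 u_{ee}(z)\ge\frac M2\,\frac{\omega(r)}r .
\]
Next move $x$ along $e$, with $y$ and $z$ fixed. Then $b$ is constant, and
\[
 r(Z-Z_0)=bu(x)+au(y)-r\bigl(u(z)+Z_0\bigr)-\frac M4\,ab\,\omega(r)
\]
has a local maximum. The two middle terms are affine, so
\[
 u_{ee}(x)\le\frac M4\bigl(2\omega'(r)+a\omega''(r)\bigr)
 \le\frac M2\,\omega'(r).
\]
By symmetry, $u_{ee}(y)$ obeys the same final bound. Finally, translating
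all three points shows that
\[
 S=D^2u(z)-\frac br\,D^2u(x)-\frac ar\,D^2u(y)\ge0 .
\]
As $\omega(r)/r-\omega'(r)=\beta r^\beta$, the preceding bounds give
$S(e,e)\ge\frac\beta2Mr^\beta$.

Let $Q=H_u(z)$ and $P=\frac brH_u(x)+\frac arH_u(y)$. Since $S\ge0$, we
have $P\le Q$ and $Q(e)-P(e)\ge\frac14S(e,e)$. By the concavity of
$\log\det$, $\det P\ge\min\{f(x),f(y)\}$, so
$\det Q\le(1+Cr^\alpha)\det P$. Lemma~\ref{lem:matrix} gives
\[
 \frac\beta8Mr^\beta\le Q(e)-P(e)\le Cr^\alpha P(e)\le CMr^\alpha .
\]
Since $\beta<\alpha$, we can fix $r_1$ so that this is impossible.

Thus either $r=r_1$, or one of the three points lies on $\partial\Omega$.
The inequality $Z>0$ implies
\[
 \frac{Mr}8\le\frac M4\,\omega(r)
 <\frac{u(x)-u(z)}a-\frac{u(z)-u(y)}b .
\]
The right side is unchanged when a linear function is subtracted from $u$.
Join $z$ to $x$ and to $y$ by curves in $\bar\Omega$ of lengths at most
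$Ca$ and $Cb$. For every vector $V$, we obtain
\[
 Mr\le C\max\bigl\{|Du(\zeta)-V|:\zeta\in\bar\Omega,\
                   |\zeta-z|\le Cr\bigr\}.
\]
If $r=r_1$, take $V=0$. Lemma~\ref{lem:first} gives $M\le C\sqrt M$, so
$M\le C$. If one of the points is $p\in\partial\Omega$, take $V=Du(p)$.
Proposition~\ref{prop:boundary} shows that either $M<M_\eps$ or
$1\le C\sqrt\eps$. As $C$ does not depend on $\eps$, a controlled choice
of $\eps$ excludes the second alternative. Then $M_\eps$ is controlled,
and the proof is complete.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:existence}}
\label{sec:proofs}

In this section, we remove the smoothness assumption by approximating
$\Omega$ from outside.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:existence}]
Let $\rho$ and $\Phi$ be the $C^3$ functions chosen in
Section~\ref{sec:prelim}. Extend $f$ to $\mathbb C^n$ with the same
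infimum, supremum and $C^\alpha$ seminorm. Let $f_j$, $\Phi_j$ and
$\tilde\rho_j$ be the mollifications of $f$, $\Phi$ and $\rho$ at scale
$1/j$. Mollification preserves the bounds and the moduli of continuity of
these functions and their derivatives. Set
\[
 \rho_j=2\bigl(\tilde\rho_j-\|\tilde\rho_j-\rho\|_{C^0}-1/j\bigr),
 \qquad\Omega_j=\{\rho_j<0\}.
\]
Then $\bar\Omega\subset\Omega_j$ and $\rho_j\to2\rho$ in $C^3$. For large
$j$, the set $\Omega_j$ is a smooth bounded strongly pseudoconvex domain,
and $\rho_j$ satisfies \eqref{eq:rho} for $\Omega_j$. Controlled constants
for the data $(\rho_j,\Phi_j,f_j)$ are thus independent of $j$, and have
the dependence stated in Theorem~\ref{thm:main}.

By \cite[Theorem~1.1]{CKNS}, there is a solution
$u_j\in C^\infty(\bar\Omega_j)$ with density $f_j$ and boundary values
$\Phi_j$. Propositions~\ref{prop:hessian} and~\ref{prop:finish} give
$\|u_j\|_{C^{2,\alpha}(\bar\Omega_j)}\le C$. A subsequence converges in
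$C^2(\bar\Omega)$ to a plurisubharmonic function $v$ that satisfies
\eqref{eq:main} and $\det H_v=f$ on $\bar\Omega$. In particular, $H_v>0$
on $\bar\Omega$. By Lemma~\ref{lem:first}, $|u_j-\Phi_j|\le C|\rho_j|$, so
$v=\varphi$ on $\partial\Omega$. Hence $v$ solves \eqref{eq:dirichlet}. By
the uniqueness theorem of \cite{BT}, every solution of
\eqref{eq:dirichlet} equals $v$.
\end{proof}

\end{document}
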